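\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,xspace}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\ensuremath{\exists\mathbb{R}}\xspace}
\newcommand{\NP}{\ensuremath{\mathrm{NP}}\xspace}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\etrinv}{\textsc{ETR-INV}\xspace}
\newcommand{\rankgap}{\textsc{Rank-Gap}\xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{definition}{Definition}
\newtheorem*{question}{Question}

\title{Training Neural Networks to Beat Random Guessing\\ is $\exists\mathbb{R}$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
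Training a neural network to exact optimality is known to be \ER-complete, that is, as difficult as deciding whether a system of polynomial equations has a real solution. It has been open whether this difficulty disappears when an approximate optimum suffices. We show that it does not, even for the weakest useful approximation. For fully connected ReLU networks with two hidden layers, it is \ER-complete to distinguish binary data that can be fit exactly from data on which all weights give accuracy at most $1/2+o(1)$. For multiclass data, one hidden layer with two neurons suffices, and the gap is between accuracy $1$ and $o(1)$. With the sigmoid, tanh or GELU activation, beating random guessing is \ER-hard already for the classical three-node network.

We also prove an unconditional lower bound on precision. There are data sets of size $\poly(k)$ that two hidden ReLU neurons classify perfectly, while $k$ hidden neurons with weights of $2^k$ bits cannot exceed accuracy $1/k$.
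\end{abstract}

\section{Introduction}

To train a neural network is to search for real weights that make it agree with given data. Abrahamsen, Kleist and Miltzow~\cite{AKM} proved that the associated decision problem is complete for \ER, the class of problems that reduce to the solvability of polynomial equations over the reals. Unless $\NP=\ER$, training is therefore not in \NP, and it has no efficient translation into a SAT instance or an integer program.

They also named three reasons to doubt that this says much about learning. Their architecture is built for the reduction. Their problem asks for the exact optimum, and they leave open whether error $\mathrm{OPT}+\varepsilon$ is hard to achieve. Finally, actual computations have finite precision. Bertschinger et al.~\cite{BHJMW} removed the first objection by proving \ER-completeness for fully connected networks. Concerning the other two, they suggested that rounding the weights might place approximate training in \NP, and posed this as an open question. A positive answer would mean that \ER-completeness is only the price of insisting on exactness.

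In this paper, we give a negative answer, assuming $\NP\ne\ER$. Training remains \ER-complete when the data can be fit perfectly and we merely ask to do noticeably better than a coin toss. The rounding argument fails because a network with large weights can magnify a doubly exponentially small inconsistency until it affects almost every data point. We further show, without any complexity assumption, that adding many neurons cannot in general compensate for limited precision.

\paragraph{Limitations.}
The following points delimit what we prove.
\begin{itemize}
\item The results concern the worst case. The input dimension grows, and the coordinates of the data have polynomially many bits.
\item The weights are unbounded. This is necessary: if a ReLU network fits the data with weights and biases of at most exponential magnitude, then rounding does give a short certificate of small error.
\item The first hidden layer is narrower than the input. Our \ER-hardness tolerates widening this layer by any constant factor below two. For larger factors we prove only the precision bound.
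\end{itemize}

\subsection{Definition of the approximate training problem}

We write $[n]=\{1,\dots,n\}$. All networks are fully connected and have at least one hidden layer. A network with \emph{widths} $(d,k_1,\dots,k_r,o)$ computes a function $f\colon\R^d\to\R^o$. It is a composition of affine maps $\R^d\to\R^{k_1}\to\dots\to\R^{k_r}\to\R^o$, where an activation function $\varphi$ is applied to every coordinate after each map but the last. The ReLU activation is $[y]_+=\max\{0,y\}$.

\begin{definition}[Accuracy and error]
A \emph{data set} is a list of $N$ points in $\mathbb Q^d$ with labels.
\begin{itemize}
\item For \emph{binary} data, the labels are $\pm1$ and $o=1$. The network predicts $+1$ if $f(x)>0$ and $-1$ otherwise. Its \emph{error} is the mean of $(f(x)-y)^2$ over all points $x$ with labels $y$.
\item For data with \emph{$m$ classes}, the labels lie in $[m]$ and $o=m$. The network predicts the first index at which $f(x)$ is largest.
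\end{itemize}
The \emph{accuracy} is the fraction of points whose label is predicted correctly.
\end{definition}

On binary data, constant functions achieve accuracy $1/2$ and error $1$. We study promise problems, in which every input is a \texttt{yes}-instance or a \texttt{no}-instance. Such a problem is \ER-complete if it is \ER-hard and its \texttt{yes}-instances form a language in \ER. Reductions are deterministic, many-one and polynomial-time unless we say otherwise.

\subsection{The Results}

Our main theorem says that it is \ER-hard to improve noticeably on the constant functions.

\begin{theorem}\label{thm:main}
Fix integers $K,c\ge2$. There is a $\delta>0$ for which the following problems are \ER-complete. The input is a data set and an integer $m>K$ in unary. Call a ReLU network \emph{admissible} if it has at most $2K-2$ neurons in its first hidden layer, at most $c$ hidden layers, and at most $m^c$ hidden neurons.
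\begin{enumerate}
\item[(a)] For binary data, distinguish between:
\begin{itemize}
\item \texttt{yes}: some ReLU network with widths $(d,K,m,1)$ has error $0$;
\item \texttt{no}: every admissible network has accuracy at most $\frac12+N^{-\delta}$ and error at least $1-N^{-\delta}$.
\end{itemize}
\item[(b)] For data with $m$ classes, distinguish between:
\begin{itemize}
\item \texttt{yes}: some ReLU network with widths $(d,K,m)$ has accuracy $1$;
\item \texttt{no}: every admissible network has accuracy at most $N^{-\delta}$.
\end{itemize}
\end{enumerate}
Part (b) also holds with the identity in place of the ReLU.
\end{theorem}

In particular, for every fixed $\varepsilon<1$ it is \ER-hard to compute a number between the optimal error $\mathrm{OPT}$ and $\mathrm{OPT}+\varepsilon$. For $\varepsilon=1$ this is trivial. The depth in part~(a) is minimal unless $\NP=\ER$, because ReLU training with one hidden layer and one output is in \NP~\cite{ABMM,BHJMW}.

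With smooth activations, three nodes suffice. We call $\varphi\colon\R\to\R$ \emph{tame} if it is definable in an o-minimal expansion of the real field~\cite{vdD}. Polynomials, the sigmoid, tanh, softplus, ELU, SiLU and GELU are tame~\cite{Wilkie,Speissegger}.

\begin{theorem}\label{thm:smooth}
Let $\varphi$ be tame and not piecewise linear. There is a $\delta>0$ such that, for binary data and networks with activation $\varphi$ and widths $(d,2,1)$, it is \ER-hard to distinguish between:
\begin{itemize}
\item \texttt{yes}: there are networks with accuracy $1$ and arbitrarily small error;
\item \texttt{no}: every network has accuracy at most $\frac12+N^{-\delta}$.
\end{itemize}
\end{theorem}

The hidden layers in Theorem~\ref{thm:main}(a) have different widths. This can be avoided at the cost of depth.

\begin{corollary}\label{cor:equal}
Fix $W\ge12$. Given binary data and a depth in unary, consider ReLU networks of that depth whose hidden layers all have width $W$. For some $\delta>0$, it is \ER-hard under randomized reductions to decide whether one of them has error $0$ or all have accuracy at most $\frac12+N^{-\delta}$.
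\end{corollary}

Our last result is unconditional and lets the first layer grow by a polynomial factor.

\begin{theorem}\label{thm:bits}
Fix $c\ge2$. For all large $k$ there are an integer $m$ with $k\le m\le\poly(k)$ and a binary data set of encoding length $\poly(k)$ such that
\begin{itemize}
\item some ReLU network with widths $(d,2,m,1)$ has error $0$, but
\item every ReLU network, of any depth, with at most $k$ neurons in its first hidden layer, at most $m^c$ hidden neurons, and rational weights of at most $2^k$ bits has accuracy at most $\frac12+\frac1k$.
\end{itemize}
The same holds for data with $m$ classes, with widths $(d,2,m)$ and accuracy $1$ in the first item, and accuracy at most $\frac1k$ in the second.
\end{theorem}

\subsection{Organization}

The rest of the introduction recalls the class \ER and reviews earlier work. Sections~\ref{sec:membership} and~\ref{sec:reduction} prove Theorem~\ref{thm:main}. Section~\ref{sec:smooth} proves Theorem~\ref{thm:smooth}, and Section~\ref{sec:wide} proves Corollary~\ref{cor:equal} and Theorem~\ref{thm:bits}. Open questions are collected in Section~\ref{sec:conclusion}.

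\subsection{The Existential Theory of the Reals}

A problem belongs to \ER if it reduces to deciding whether a Boolean combination of integer polynomial equations and inequalities has a real solution. One has $\NP\subseteq\ER\subseteq\mathrm{PSPACE}$~\cite{Canny}, and recent preprints lower the upper bound to the counting hierarchy~\cite{Meiburg,OpenAI}. The compendium~\cite{Compendium} lists many complete problems. We use two known facts.

\begin{theoremA}[\cite{AAM}]\label{thm:inv}
The following problem \etrinv is \ER-complete. Given constraints of the forms $x=1$, $x+y=z$ and $xy=1$, decide whether they have a solution with all variables in $[\frac12,2]$.
\end{theoremA}

\begin{theoremA}[special case of~\cite{JPT}]\label{thm:min}
There is a constant $C$ with the following property. If an integer polynomial of degree at most $4$ and encoding length at most $s$, in $\nu\le s$ variables, is positive on $[-3,3]^\nu$, then it is at least $2^{-2^{Cs}}$ there.
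\end{theoremA}

The study of approximation in \ER is recent. Stade~\cite{Stade} proved a PCP theorem: for some small constant $\varepsilon>0$, it is \ER-hard to tell whether all or at most a $1-\varepsilon$ fraction of the constraints of \etrinv can be satisfied. Dorfer et al.~\cite{DHKMV} transferred this gap to geometric problems. We do not use these results. They count constraints that hold exactly, whereas an accurate classifier satisfies only inequalities. Moreover, we need the gap to reach all the way to the trivial value.

\subsection{Previous Hardness Results for Training}

Blum and Rivest~\cite{BR} proved \NP-completeness for the three-node network with threshold activation. For sigmoidal activations, \NP-hardness of exact and approximate training was shown in~\cite{Jones,Vu,BBD,Sima}. For the ReLU, see~\cite{GKMR,FH}. Khot and Saket~\cite{KS} showed that it is \NP-hard to beat random guessing on an intersection of two halfspaces, even with a function of any constant number of halfspaces. All these results leave open whether approximate training lies in \NP.

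Hardness over the reals goes back to Zhang~\cite{Zhang} and to~\cite{AKM}. The strongest form for ReLU networks is that of Bertschinger et al.~\cite{BHJMW}, who need only two inputs, two outputs and one hidden layer. They also ask about classification, and note that their method does not apply to the sigmoid. Hankala et al.~\cite{HHKV} treat further activations on designed architectures. In each of these reductions the data must be fit exactly. Doron-Arad and Mossel~\cite{DM} restrict the weights to polynomially many bits. ReLU training is then \NP-complete, and Theorem~\ref{thm:bits} shows how much this restriction can lose. They also prove $\#\mathrm P$-hardness with a gap for deep networks with polynomial activations, using a designed architecture and loss function.

Our proofs borrow several ideas. Repeated squaring and the encoding of quadratic equations by rank-one matrices are standard; see~\cite{SS,BFS}. Checking a rank-one matrix against test vectors is familiar from the PCP theorem~\cite{ALMSS}. Giving opposite labels to nearby points is inspired by~\cite{KS}. Our key Lemma~\ref{lem:stable} is a stable form of the theorem that locally linearly dependent operators have a linear combination of small rank~\cite{Amitsur,BS}; see also~\cite{MS}. Smooth neurons with small weights are commonly used to compute squares~\cite{LTR}, and Section~\ref{sec:wide} builds on the classical link between Hankel matrices of low rank and linear recurrences.

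\section{Membership}\label{sec:membership}

By Erickson et al.~\cite{EHM}, a language is in \ER if it has real witnesses that a real RAM can check in polynomial time. For the \texttt{yes}-instances of Theorem~\ref{thm:main}, the witness is the list of weights and biases. The verifier evaluates the network on each point and compares the result with the label.

\section{Reduction}\label{sec:reduction}

We first reduce \etrinv to a problem about matrices that has a constant gap. We then turn this gap into a gap in accuracy. Throughout, $|\cdot|$ is the Euclidean norm (for matrices, the Frobenius norm). We write $\sigma_k(Z)$ for the $k$th largest singular value of $Z$, with $\sigma_k(Z)=0$ if $k$ exceeds the size of $Z$.

\subsection{Reduction to \rankgap}

An instance of \rankgap is a linear space $\cL$ of symmetric $n\times n$ matrices with a linear form $b$ on $\cL$, both given by rational data. We must distinguish between:
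\begin{itemize}
\item \texttt{yes}: there is a $z\in\R^n$ with $zz^T\in\cL$ and $b(zz^T)=1$;
\item \texttt{no}: every $Z\in\cL$ with $b(Z)=1$ has $\sigma_2(Z)\ge1$.
\end{itemize}

\begin{lemma}\label{lem:rankgap}
\rankgap is \ER-hard.
\end{lemma}

\begin{proof}
Take an instance of \etrinv with variables $x_1,\dots,x_\nu$. Write each constraint as a polynomial that should vanish, and add the polynomials $2u_i^2+(2x_i-1)(x_i-2)$ with new variables $u_i$. These polynomials have a common real zero if and only if the instance is satisfiable. If all of them have absolute value at most $1/16$, then $(x,u)\in[-3,3]^{2\nu}$. Applying Theorem~\ref{thm:min} to their sum of squares, we compute a polynomially bounded $L$ such that, for an unsatisfiable instance, at every point of this box one of them has absolute value at least $4^{-2^L}$.

Add variables $y_0,\dots,y_L,e$ and the polynomials
\[
4y_0-1,\qquad y_{i+1}-y_i^2\quad(0\le i<L),\qquad y_L^2+e^2-1.
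\]
Homogenize all polynomials to degree two with a variable $z_0$. This gives quadratic forms $q_1,\dots,q_r$ in the vector $z$ of all variables. Put $q_0=z_0y_L$. If the instance is satisfiable, then $q_1,\dots,q_r$ have a common zero with $q_0>0$. We claim that otherwise
\begin{equation}\label{eq:loj}
|q_0(z)|\le17\eta\quad\text{for all } z,\qquad\text{where }\eta=\max_{j\ge1}|q_j(z)|.
\end{equation}
If $z_0^2\le16\eta$, then $y_L^2\le z_0^2+\eta\le17\eta$, and the claim follows. If not, rescale $z$ so that $z_0=1$, and hence $\eta<1/16$. Then $(x,u)$ lies in the box, so $\eta\ge4^{-2^L}$. By induction, $|y_i|\le4^{-2^i}+4\eta$, because
\[
(4^{-2^i}+4\eta)^2+\eta\le4^{-2^{i+1}}+2\eta+\eta+\eta.
\]
Thus $|q_0(z)|=|y_L|\le5\eta$, which proves~\eqref{eq:loj}.

Write $q_j(z)=\langle A_j,zz^T\rangle$ with $A_j$ symmetric. Let $a$ be the largest sum of absolute values of the entries of one of $A_0,\dots,A_r$. Define
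\[
\cL=\{Z=Z^T:\langle A_j,Z\rangle=0\text{ for all }j\ge1\},\qquad b(Z)=\langle A_0,Z\rangle/(18a).
\]
A satisfiable instance gives a \texttt{yes}-instance, by scaling $z$. For an unsatisfiable one, write $Z\in\cL$ as $\pm zz^T+E$, where $E$ has spectral norm $\sigma_2(Z)$. For $j\ge1$ we have $|q_j(z)|=|\langle A_j,E\rangle|\le a\sigma_2(Z)$. By~\eqref{eq:loj}, $|\langle A_0,Z\rangle|\le17a\sigma_2(Z)+a\sigma_2(Z)$. That is, $|b(Z)|\le\sigma_2(Z)$.
\end{proof}

\subsection{Reducing \rankgap to Training}\label{sec:construction}

In this subsection, $\cL$ is any rational space of $n\times n$ matrices with a rational linear form $b$. Let $V=\cL\times\R^n$. For $w=(Z,v)\in V$ put $b(w)=b(Z)$.

\paragraph{High-level Idea.}
The weight vectors of the first hidden layer will span a subspace $U\subseteq V$. The data consist of many clusters, one for each \emph{test vector} $\tau\in\R^n$. To gain any advantage on the cluster of $\tau$, the network needs an element $(Z,v)\in U$ with $b(Z)=1$ and $Z\tau\approx v$. If $zz^T\in\cL$ and $b(zz^T)=1$, then the plane spanned by $(zz^T,0)$ and $(0,z)$ contains such an element for every $\tau$. We prove a converse: if a subspace of dimension $k$ works for even a small fraction of the test vectors, then some $Z$ with $b(Z)=1$ has small $\sigma_k(Z)$. The estimate must not depend on $|Z|$, which can be doubly exponential.

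\subsubsection{Test Vectors}

Let $P$ be a polynomial map of degree at most $k$ from $\R^n$ to a Euclidean space, and put $\|P\|=\max_{|\tau|\le1}|P(\tau)|$. We use three classical estimates.
\begin{enumerate}
\item[(P1)] If $|\tau|\le1$ and $|\xi|=1$, then $|\partial_\xi P(\tau)|\le k^2\|P\|$.
\item[(P2)] If $|\tau|\le\Gamma$ and $\Gamma\ge1$, then $|P(\tau)|\le(2\Gamma)^k\|P\|$.
\item[(P3)] If a univariate polynomial of degree at most $k$ has absolute value at most $\eta$ at $k+1$ points of $[G]$, then its coefficients have absolute value at most $(4G)^k\eta$.
\end{enumerate}
These are the Markov--Kellogg inequality~\cite{Kellogg}, Chebyshev's growth bound on a line through the origin, and Lagrange interpolation. The first two pass from scalar to vector values by taking inner products with unit vectors. In the same way, there is a unit vector whose inner product $p$ with $P$ satisfies $\|p\|=\|P\|$. Since $p$ has at most $(n+1)^k$ monomials,
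\begin{equation}\label{eq:scalar}
|p|\le|P|\text{ everywhere, and $p$ has a coefficient of absolute value at least }\|P\|/(n+1)^k.
\end{equation}

From now on, $1/\gamma\ge2$ and $\Gamma\ge1$ are integers. A \emph{$(\gamma,\Gamma)$-test list} for a class of polynomial maps is a list $\tau_1,\dots,\tau_M\in\mathbb Z^n$ with $|\tau_t|\le\Gamma$ such that each $P$ in the class satisfies $|P(\tau_t)|\ge\|P\|/\Gamma$ for all but at most $\gamma M$ indices $t$.

\begin{lemma}\label{lem:test}
For fixed $k$, a number $\Gamma$ and a $(\gamma,\Gamma)$-test list of length $M>k$ for all polynomial maps of degree at most $k$ can be computed in time $\poly(n/\gamma)$.
\end{lemma}

\begin{proof}
Let $H=kn^k+1$, $\Delta=H^{k+1}$, and $e_i=\sum_{j=0}^ki^jH^j$ for $i\in[n]$. Consider a sum of at most $k$ of the $e_i$, with repetition allowed. Its digits in base $H$ are the power sums of orders $0,\dots,k$ of the indices, so the sum determines the multiset of indices. Hence, for $p$ as in~\eqref{eq:scalar}, the polynomial $p(t^{e_1},\dots,t^{e_n})$ has the same nonzero coefficients as $p$, and its degree is below $\Delta$. Put $M=\Delta/\gamma$, $\tau_t=(t^{e_1},\dots,t^{e_n})$ and $\Gamma=(n+1)^k(4M)^\Delta$. Then $|\tau_t|\le\Gamma$, and by (P3) at most $\Delta$ indices $t\in[M]$ have $|p(\tau_t)|<\|P\|/\Gamma$.
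\end{proof}

\subsubsection{From Test Vectors to Low Rank}

For a parameter $\lambda\ge0$ and $w=(Z,v)\in V$, define
\[
r_w(\tau)=(Z\tau-v,\ \lambda w)\in\R^{n^2+2n}.
\]
This is linear in $w$ and affine in $\tau$. We use exterior products with their Euclidean norm. Recall that $|a\wedge\omega|\le|a|\,|\omega|$ for a vector $a$ and any multivector $\omega$. If $\omega$ is a product of vectors that span a space $F$, then $|a\wedge\omega|=\operatorname{dist}(a,F)\,|\omega|$.

\begin{lemma}\label{lem:stable}
Let $w_1,\dots,w_k\in V$ satisfy $b(w_1)=1$ and $b(w_j)=0$ for $j\ge2$. Put
\[
\Omega=r_{w_2}\wedge\dots\wedge r_{w_k},\qquad\Psi=r_{w_1}\wedge\Omega,
\]
with $\Omega=1$ if $k=1$. If $\Omega\ne0$ and $\|\Psi\|\le\eta\|\Omega\|$, then some $Z\in\cL$ has $b(Z)=1$, $\sigma_k(Z)\le2k^2\eta$ and $\lambda|Z|\le\eta$.
\end{lemma}

\begin{proof}
Choose $\tau^*$ in the unit ball with $|\Omega(\tau^*)|=\|\Omega\|$. Let $F$ be the span of $r_{w_2}(\tau^*),\dots,r_{w_k}(\tau^*)$. Subtract a combination of $w_2,\dots,w_k$ from $w_1$ to get $w=(Z,v)$ with $r_w(\tau^*)\perp F$. Then $b(Z)=1$ and $\Psi=r_w\wedge\Omega$. Therefore
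\[
\lambda|Z|\le|r_w(\tau^*)|=|\Psi(\tau^*)|/\|\Omega\|\le\eta.
\]
For a unit vector $\xi$, the product rule gives $\partial_\xi\Psi=(Z\xi,0)\wedge\Omega+r_w\wedge\partial_\xi\Omega$. Evaluating at $\tau^*$ and using (P1) twice,
\[
|(Z\xi,0)\wedge\Omega(\tau^*)|\le k^2\|\Psi\|+\eta k^2\|\Omega\|\le2k^2\eta\,|\Omega(\tau^*)|.
\]
So $(Z\xi,0)$ is within distance $2k^2\eta$ of $F$. Hence $Z\xi$ is within this distance of the projection of $F$ to the first $n$ coordinates. That projection has dimension at most $k-1$ and does not depend on $\xi$. Thus $\sigma_k(Z)\le2k^2\eta$.
\end{proof}

Let $\cW_k$ be the class of exterior products of at most $k$ affine maps $\R^n\to\R^{n^2+2n}$. Its members have degree at most $k$. Fix a $(\gamma,\Gamma)$-test list $\tau_1,\dots,\tau_M$ for $\cW_k$, and put $\Gamma_1=(2\Gamma)^{k+1}$.

\begin{lemma}\label{lem:many}
Let $U\subseteq V$ be a subspace of dimension at most $k$, and let $\varepsilon,B>0$. Suppose that for more than $\gamma M$ indices $t$ there is a $w=(Z,v)\in U$ with
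\[
b(w)=1,\qquad|Z\tau_t-v|\le\varepsilon,\qquad|w|\le B.
\]
Then some $Z\in\cL$ has $b(Z)=1$, $\sigma_k(Z)\le2k^2\Gamma_1\varepsilon$ and $|Z|\le\Gamma_1B$.
\end{lemma}

\begin{proof}
Take $\lambda=\varepsilon/B$, and form $\Omega$ and $\Psi$ from a basis of $U$ as in Lemma~\ref{lem:stable}. Since $\lambda>0$, we have $\Omega\ne0$. One of the given indices $t$ satisfies $|\Psi(\tau_t)|\ge\|\Psi\|/\Gamma$. Its vector $w$ differs from the first basis vector by a combination of the others, so $\Psi=r_w\wedge\Omega$. Now $|r_w(\tau_t)|\le2\varepsilon$, and (P2) gives
\[
\|\Psi\|\le\Gamma\cdot2\varepsilon\cdot(2\Gamma)^k\|\Omega\|=\Gamma_1\varepsilon\|\Omega\|.
\]
Apply Lemma~\ref{lem:stable} and note that $\sigma_k\le\sigma_{\dim U}$.
\end{proof}

\subsubsection{The Data}

The data depend on the test list, a rational $\varepsilon>0$ and a positive integer $R$. Put
\[
Q=1/\gamma,\qquad\Lambda=nQ(4R)^n/\varepsilon,\qquad p(i)=(i,i^2,\dots,i^n).
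\]
Choose a basis $Z_1,\dots,Z_\ell$ of $\cL$ such that all entries and all $b(Z_j)$ are integers. Let $d=\ell+n+1$ and define
\[
x(t,i,s)=\Bigl(\bigl(\Lambda\,p(i)^TZ_j\tau_t+s\,b(Z_j)\bigr)_{j\in[\ell]},\ -\Lambda\,p(i),\ t\Bigr)\in\R^d.
\]
We read a weight vector in $\R^d$ as a triple $(Z,v,\kappa)\in\cL\times\R^n\times\R$, where the first $\ell$ entries are the coordinates of $Z$ in the basis. We call $(Z,v)$ its \emph{$V$-part}. With this convention,
\begin{equation}\label{eq:pairing}
\bigl\langle(Z,v,\kappa),\,x(t,i,s)\bigr\rangle=\Lambda\,p(i)^T(Z\tau_t-v)+s\,b(Z)+\kappa t.
\end{equation}
Both data sets use all $t\in[M]$ and $i\in[R]$.
\begin{itemize}
\item The binary data set has the points $x(t,i,s)$ for $s=\pm1$, with label $s$. Here we set $m=4M$.
\item The multiclass data set has the points $x(t,i,s)$ for $s\in[Q]$, with label $(t,s)$. Here $m=QM$.
\end{itemize}

\subsection{Correctness}

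We first show that a matrix of low rank yields a perfect network.

\begin{lemma}\label{lem:yes}
Suppose that some $Z\in\cL$ has $b(Z)=1$ and rank at most $K-1$. Then a ReLU network with widths $(d,K,m,1)$ has error $0$ on the binary data. A network with widths $(d,K,m)$, with either the ReLU or the identity as activation, has accuracy $1$ on the multiclass data.
\end{lemma}

\begin{proof}
Write $Z=\sum_{j=1}^{K-1}z_j{z'_j}^T$, and let $H$ be large. Give the first layer the weight vectors $(Z,0,H)$ and $(0,-z_j,0)$. At $x(t,i,s)$ they produce the values
\[
y_0=\Lambda\,p(i)^TZ\tau_t+s+Ht,\qquad y_j=\Lambda\,p(i)^Tz_j.
\]
Large biases keep these neurons active on all data, so the next layer can use any affine function of $y_0,\dots,y_{K-1}$. For $t'\in[M]$, consider
\[
a_{t'}=y_0-\sum_{j}({z'_j}^T\tau_{t'})\,y_j-Ht'=s+H(t-t')+\Lambda\,p(i)^TZ(\tau_t-\tau_{t'}).
\]
Then $a_t=s$. If $H$ is large enough, then on all data points $|a_{t'}|\ge2$ for $t'\ne t$, and $|y_0/H-t|\le1/4$.

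For the binary data, let
\[
\psi(y)=-[y+2]_++2[y+1]_+-2[y-1]_++[y-2]_+.
\]
We have $\psi(\pm1)=\pm1$, and $\psi(y)=0$ for $|y|\ge2$. So $\sum_{t'}\psi(a_{t'})=s$, and this sum needs $4M$ neurons.

For the multiclass data, let the output for class $(t',s')$ be
\[
H'\bigl(2t'y_0/H-t'^2\bigr)+\bigl(2s'a_{t'}-s'^2\bigr).
\]
The first bracket is largest for $t'=t$, by a margin of at least $1/2$. For large $H'$, the largest output therefore has $t'=t$. The second bracket is then $2s's-s'^2$, which is uniquely maximized by $s'=s$.
\end{proof}

For the converse, consider any ReLU network. Its \emph{signals} are the inputs of the hidden ReLUs, together with the output (for binary data) or all differences of two outputs (for multiclass data). If we replace each ReLU by either the identity or the zero function, every signal becomes an affine function on $\R^d$. We call it a \emph{frozen signal}. Its weight vector lies in the span of the weight vectors of the first hidden layer. Let $B$ be the maximum of $|w|/|b(w)|$ over the $V$-parts $w$ of all frozen signals with $b(w)\ne0$, and let $B=1$ if there are none.

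\begin{lemma}\label{lem:no}
Let a ReLU network have hidden widths $k_1,\dots,k_r$ with $k_1\le k$, $\sum_jk_j\le h$ and $\prod_j(2nk_j+1)\le S$. Suppose that $R\ge nS(h+m^2)/\gamma$. Then at least one of the following holds.
\begin{enumerate}
\item[(1)] On the binary data, the accuracy is at most $\frac12+\gamma$ and the error is at least $1-3\gamma$. Respectively, on the multiclass data, the accuracy is at most $3\gamma$.
\item[(2)] Some $Z\in\cL$ has $b(Z)=1$, $\sigma_k(Z)\le2k^2\Gamma_1\varepsilon$ and $|Z|\le\Gamma_1B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $t$ and let $i$ range over $\R$. The curve $i\mapsto x(t,i,0)$ has degree at most $n$. We partition $\R$ into at most $S$ intervals, allowing single points, such that the input of every hidden neuron has constant sign ($-$, $0$ or $+$) on each of them. This is done layer by layer. On an interval where the signs of the earlier layers are constant, the inputs of layer $j$ are $k_j$ polynomials of degree at most $n$. The roots of the nonzero ones cut the interval into at most $2nk_j+1$ parts.

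On each interval, freeze the signals by keeping exactly the ReLUs with positive input. Call $(t,i)\in[M]\times[R]$ \emph{critical} if one of the frozen signals $g$ of the interval containing $i$, with $V$-part $w$, satisfies
\begin{equation}\label{eq:critical}
b(w)\ne0\qquad\text{and}\qquad|g(x(t,i,0))|\le Q\,|b(w)|.
\end{equation}

Suppose that, for some $t$, more than $\gamma R$ pairs $(t,i)$ are critical. There are at most $S$ intervals and at most $h+m^2$ signals. Hence a single $g$, with $V$-part $w=(Z,v)$, satisfies~\eqref{eq:critical} for $n+1$ values of $i$. By~\eqref{eq:pairing}, the coefficients of $i,\dots,i^n$ in $g(x(t,i,0))$ are the entries of $\Lambda(Z\tau_t-v)$. So (P3) gives
\[
|Z\tau_t-v|\le n(4R)^nQ\,|b(w)|/\Lambda=\varepsilon\,|b(w)|.
\]
The vector $w/b(w)$ lies in the span $U$ of the $V$-parts of the first layer, and $\dim U\le k$. If this happens for more than $\gamma M$ indices $t$, then Lemma~\ref{lem:many} gives~(2).

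Otherwise, at most a $2\gamma$ fraction of all pairs is critical. Let $(t,i)$ be a pair that is not. Each frozen signal of its interval satisfies $g(x(t,i,s))=g(x(t,i,0))+s\,b(w)$, so its sign is the same for all $|s|\le Q$. By induction over the layers, the true signals agree with the frozen ones at all these points. Thus the prediction at $x(t,i,s)$ does not depend on $s$. It is correct for half of the two binary points, or for at most a $\gamma$ fraction of the $Q$ multiclass points. This proves the bounds on the accuracy.

In the binary case, the outputs for such a pair are $\alpha+s\beta$ with $|\alpha|\ge Q|\beta|$. The mean squared error on the two points is
\[
\alpha^2+(\beta-1)^2\ge Q^2\beta^2+(\beta-1)^2\ge\frac{Q^2}{Q^2+1}\ge1-\gamma.
\]
The error is therefore at least $(1-2\gamma)(1-\gamma)\ge1-3\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an instance of \rankgap, and let $n_0\ge9$ bound its encoding length and matrix size. Replace each matrix by the block diagonal matrix with $K-1$ copies of it, keeping the value of $b$. Call the new space $\cL$ and put $k=2K-2$. For a \texttt{yes}-instance, $\cL$ contains a matrix of rank $K-1$ with $b=1$. For a \texttt{no}-instance, every $Z\in\cL$ with $b(Z)=1$ has $\sigma_k(Z)\ge1$, since each singular value is repeated $K-1$ times.

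Let $\gamma=1/n_0$ and take the test list from Lemma~\ref{lem:test}. Construct the data with
\[
\varepsilon=\frac1{4k^2\Gamma_1},\qquad h=m^c,\qquad S=(2nh+1)^c,\qquad R=nS(h+m^2)/\gamma.
\]
The numbers $M$, $m$, $R$, $\log\Gamma$ and $\log\Lambda$ are polynomial in $n_0$, so this takes polynomial time. In particular, $N\le n_0^a$ for a constant $a$, and $3\gamma\le N^{-\delta}$ for $\delta=1/(2a)$.

For a \texttt{yes}-instance, Lemma~\ref{lem:yes} provides the required networks. For a \texttt{no}-instance, alternative~(2) of Lemma~\ref{lem:no} would give $\sigma_k(Z)\le1/2$, which is impossible. So~(1) holds for every admissible network. The bound extends to the identity activation, because ReLUs with large biases simulate the identity on a finite data set.
\end{proof}

\section{Hardness for Smooth Activation Functions}\label{sec:smooth}

We now prove Theorem~\ref{thm:smooth}. Two smooth neurons can approximate a parabola, so we place the data next to a paraboloid. We need two standard properties of a tame function $\varphi$~\cite{vdD}. First, $\varphi$ is twice continuously differentiable outside a finite set. As $\varphi$ is not piecewise linear, there is a point $\theta$ outside this set with $\varphi'(\theta)\varphi''(\theta)\ne0$. Second, consider the sets defined by one first-order formula in $+$, $\cdot$, $<$ and $\varphi$, as its real parameters vary. Their numbers of connected components are bounded by a constant.

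\paragraph{The Data.}
Take an instance $(\cL,b)$ of \rankgap, and let $n_0$, $V$ and $Z_1,\dots,Z_\ell$ be as before. Put $\gamma=1/n_0$ and $R=n_0$. By Lemma~\ref{lem:test}, compute a $(\gamma,\Gamma)$-test list for degree $4$ in $3n$ variables, and write its elements as triples $(\tau_t,\alpha_t,\beta_t)$. Set
\[
\zeta=\frac1{2^{12}(R+1)\Gamma^5},\qquad\Lambda=\frac{2^{17}n\Gamma^3}{\zeta}.
\]
For $u\in\R^2$, let $\tau=\tau(t,u)=\tau_t+\zeta(u_1\alpha_t+u_2\beta_t)$ and
\[
x(t,u,s)=\Bigl(\bigl(\tfrac\Lambda2\,\tau^TZ_j\tau+s\,b(Z_j)\bigr)_{j\in[\ell]},\ -\Lambda\tau\Bigr)\in\R^{\ell+n}.
\]
The data set consists of these points for $t\in[M]$, $u\in[R]^2$ and $s=\pm1$, with label $s$. It can be computed in polynomial time. Weight vectors are now elements $w=(Z,v)$ of $V$, and
\[
\langle w,x(t,u,s)\rangle=\Lambda P_w(\tau)+s\,b(w),\qquad\text{where }P_w(\tau)=\tfrac12\tau^TZ\tau-v^T\tau.
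\]
Since $Z$ is symmetric, $\nabla P_w(\tau)=Z\tau-v$. This is $r_w(\tau)$ for $\lambda=0$, with the zero coordinates omitted.

\paragraph{Yes-instances.}
Let $zz^T\in\cL$ with $b(zz^T)=1$. The weight vectors $(zz^T,0)$ and $(0,-z)$ produce $y=\frac\Lambda2(z^T\tau)^2+s$ and $y'=\Lambda z^T\tau$. Put $\kappa=-2\Lambda\varphi''(\theta)/\varphi'(\theta)$. As $\eta\to0$, Taylor's formula gives
\begin{align*}
\varphi(\theta+\eta y'+\eta^2\kappa y)+\varphi(\theta-\eta y')-2\varphi(\theta)
&=\eta^2\varphi''(\theta)\,(y'^2-2\Lambda y)+o(\eta^2)\\
&=-2\Lambda\varphi''(\theta)\,\eta^2s+o(\eta^2).
\end{align*}
Dividing by $-2\Lambda\varphi''(\theta)\eta^2$, we obtain networks with widths $(d,2,1)$ whose outputs tend to the labels.

\paragraph{No-instances.}
Consider any network with widths $(d,2,1)$. If $b$ vanishes on both weight vectors of the hidden layer, then the output does not depend on $s$, and the accuracy is $1/2$. Otherwise, both lie in a plane with a basis $w_1,w_2$ such that $b(w_1)=1$ and $b(w_2)=0$. Take $\lambda=0$, so that $\Omega=\nabla P_{w_2}\ne0$ and $\Psi=\nabla P_{w_1}\wedge\nabla P_{w_2}$. We have $\|\Psi\|\ge\|\Omega\|/16$, since otherwise Lemma~\ref{lem:stable} gives a $Z$ with $b(Z)=1$ and $\sigma_2(Z)\le1/2$.

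The polynomial $J(\tau,\alpha,\beta)=\langle\Psi(\tau),\alpha\wedge\beta\rangle$ has degree at most $4$. For some $\tau$ in the unit ball and two standard basis vectors $\alpha,\beta$, we have $|J(\tau,\alpha,\beta)|\ge\|\Psi\|/n$. This triple has norm at most $2$. So (P2) gives $\|\Psi\|\le2^8n\|J\|$, and hence
\begin{equation}\label{eq:J}
0<\|\Omega\|\le2^{12}n\|J\|.
\end{equation}

All but a $\gamma$ fraction of the indices $t$ satisfy $|J(\tau_t,\alpha_t,\beta_t)|\ge\|J\|/\Gamma$. Fix such a $t$. For $u\in[0,R+1]^2$ we have $|\tau(t,u)-\tau_t|\le2^{-11}\Gamma^{-4}$. On the ball of radius $2\Gamma$, (P1) and (P2) give $|\nabla J|\le2^{10}\Gamma^3\|J\|$. Therefore $|J(\tau(t,u),\alpha_t,\beta_t)|\ge\|J\|/(2\Gamma)$.

Put $Y_j(u)=\Lambda P_{w_j}(\tau(t,u))$. The output at $x(t,u,s)$ depends only on $Y_1(u)+s$ and $Y_2(u)$. By the chain rule and (P2), on $[0,R+1]^2$ we have
\[
|\det(\nabla Y_1,\nabla Y_2)|\ge\frac{(\Lambda\zeta)^2\|J\|}{2\Gamma},\qquad|\nabla Y_2|\le\Lambda\zeta\cdot4\Gamma^2\|\Omega\|.
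\]
By~\eqref{eq:J}, the determinant never vanishes, and its absolute value is at least $4|\nabla Y_2|$. So if we follow a level curve of $Y_2$ at unit speed in the suitable direction, $Y_1$ increases at rate at least $4$. Starting from any $u\in[R]^2$, we reach a point $u'$ with
\[
|u'-u|\le\tfrac12,\qquad Y_1(u')=Y_1(u)+2,\qquad Y_2(u')=Y_2(u).
\]
The network has the same output at $x(t,u,1)$ and $x(t,u',-1)$.

Let $G=\{u\in\R^2:f(x(t,u,1))>0\ge f(x(t,u,-1))\}$. We have just shown that, for $u\in G\cap[R]^2$, the closed unit square centered at $u$ meets both $G$ and its complement. The inputs of the two hidden neurons are quadratic in $u$, so $G$ is defined by a fixed formula with a fixed number of real parameters. Hence a constant $C\ge1$, depending only on $\varphi$, bounds the number of components of $G$, of its complement, and of the intersection of $G$ with any line.

We count the squares that meet both sets. If the boundary of such a square meets both sets, then so does one of its sides. That side contains an endpoint of a component of the intersection of $G$ with one of the $2(R+1)$ lines bounding the squares. Each line has at most $2C$ such endpoints, and each endpoint lies in at most four squares. If instead the boundary lies in one of the two sets, then the interior of the square contains a whole component of the other. In total,
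\[
|G\cap[R]^2|\le16C(R+1)+2C\le34CR.
\]
For $u\notin G$, at most one of the points $x(t,u,\pm1)$ is classified correctly. So the accuracy on the whole data set is at most $\frac12+\frac12(\gamma+34C/R)\le\frac12+18C/n_0$. We may assume $n_0\ge(18C)^2$, and $N$ is polynomial in $n_0$. This proves Theorem~\ref{thm:smooth}.\qed

\section{Deeper and Wider Networks}\label{sec:wide}

For networks of arbitrary depth with $h$ hidden neurons, Lemma~\ref{lem:no} applies with $S=(2n+1)^h$. The data set then has exponentially many points, but each still has polynomially many bits. We thin it out with the following consequence of the VC dimension bound of Goldberg and Jerrum and of uniform convergence.

\begin{theoremA}[\cite{GJ,VC}]\label{thm:vc}
Consider a family of sets indexed by at most $P$ real parameters. Suppose that membership can be decided from the point and the parameters with at most $P$ arithmetic operations and comparisons. For any finitely supported distribution, draw $\poly(P/\gamma)$ independent points. With probability at least $2/3$, every set of the family has a frequency in the sample that is within $\gamma$ of its probability.
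\end{theoremA}

Every ReLU network with at most $h$ hidden neurons arises from the complete acyclic network on $h$ hidden neurons by setting weights to zero. So a sample of $\poly(dhm/\gamma)$ labelled points preserves the accuracy of all these networks up to $\gamma$, with probability at least $2/3$.

\begin{proof}[Proof of Corollary~\ref{cor:equal}]
Put $K=W-5$, so that $W\le2K-2$. Repeat the proof of Theorem~\ref{thm:main}(a) with $h=W(M+1)$ and $S=(2n+1)^h$. Output a random sample of the data as above, and ask for $M+1$ hidden layers. For a \texttt{no}-instance, with probability at least $2/3$ all such networks have accuracy at most $\frac12+2\gamma$.

For a \texttt{yes}-instance, we compute the sum in Lemma~\ref{lem:yes} one term at a time. Hidden layer $t+1$ uses $K$ neurons to copy the first layer, four neurons for $\psi(a_t)$, and one neuron for the nonnegative number $1+\sum_{t'<t}\psi(a_{t'})$. This network has width $W$ and error $0$ on every sample.
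\end{proof}

For Theorem~\ref{thm:bits}, the number $k$ is no longer constant, so we need shorter test lists.

\begin{lemma}\label{lem:random}
There is a $(\gamma,\Gamma)$-test list for $\cW_k$ with $M$ and $\log\Gamma$ bounded by $\poly(nk/\gamma)$.
\end{lemma}

\begin{proof}
Let $G=2nk/\gamma$ and $\Gamma=(n+1)^k(4G)^{kn}$, and draw $\tau$ uniformly from $[G]^n$. Given $P\in\cW_k$, substitute the coordinates of $\tau$ one at a time into the polynomial $p$ from~\eqref{eq:scalar}. By (P3), each substitution shrinks the largest coefficient by a factor of at most $(4G)^k$, except with probability at most $k/G$. Thus $|P(\tau)|<\|P\|/\Gamma$ has probability at most $\gamma/2$. Since $|P(\tau)|^2$ is a Gram determinant of at most $k$ affine maps, Theorem~\ref{thm:vc} applies to the sets $\{\tau:|P(\tau)|^2<\eta\}$ with $P\in\cW_k$ and $\eta\in\R$. A sample that approximates all their probabilities within $\gamma/2$ is the required list.
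\end{proof}

Next we construct a space in which all matrices with $b=1$ and approximately low rank are huge. Repeated squaring does this for rank one. The task is to show that higher rank offers no shortcut.

\begin{lemma}\label{lem:hankel}
Let $k\ge2$, $L\ge1$, $T=2k^2$ and $\varepsilon_0=1/(4L\cdot8^T)$. There is a pair $(\cL,b)$ of encoding length $\poly(kL)$ such that $\cL$ contains a matrix of rank one with $b=1$, and every $Z\in\cL$ with $b(Z)=1$ and $\sigma_k(Z)\le\varepsilon_0$ satisfies $|Z|\ge2^{2^L}/(2\cdot4^T)$.
\end{lemma}

\begin{proof}
Put $a=2^{Lk+1}$. Consider linear functionals $\mu_0,\dots,\mu_L$ on the real polynomials in $x$ of degree at most $2T$, subject to
\[
\mu_0(q)=q(a)\,\mu_0(1)\quad(\deg q\le2T),\qquad\mu_{i+1}(q)=\mu_i(q(x^2))\quad(\deg q\le T).
\]
Let $\cL$ consist of the matrices of size $(L+1)(T+1)$ whose diagonal blocks are $(\mu_i(x^{j+j'}))_{0\le j,j'\le T}$ for such functionals. The other blocks are arbitrary. Put $b=\mu_0(1)$. The vector $z$ with entries $z_{i,j}=a^{2^ij}$ gives $zz^T\in\cL$ and $b(zz^T)=1$.

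Now let $b(Z)=1$ and $\sigma_k(Z)\le\varepsilon_0$. Then $\mu_i(1)=1$ for all $i$. We extend the $\mu_i$ linearly to complex polynomials. For $q=\sum_jq_jx^j$ write $|q|_\rho=\sum_j|q_j|\rho^j$; this norm is submultiplicative.

\emph{Step 1: approximate recurrences.}
Every $k$-dimensional subspace contains a unit vector whose image under $Z$ has norm at most $\varepsilon_0$. Apply this to the first $k$ coordinates of block $i\ge1$. We obtain a polynomial $p_i$ of degree less than $k$ with $|p_i|_1\ge1$ and
\begin{equation}\label{eq:rec}
|\mu_i(p_iq)|\le\varepsilon_0|q|_1\qquad(\deg q\le T).
\end{equation}
Put $p_0=x-a$. Together, $p_1,\dots,p_L$ have fewer than $Lk$ roots. So there is a $j\in[Lk]$ such that no root $r$ of any $p_i$ satisfies $2^{j2^i}<|r|<2^{(j+1)2^i}$. Put $\rho_i=2^{(j+1)2^i}$, so that $\rho_{i+1}=\rho_i^2$. Each root of $p_i$ is either \emph{large}, of modulus at least $\rho_i$, or \emph{small}, of modulus at most $\rho_i/2$. The root $a$ of $p_0$ is large.

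\emph{Step 2: separating polynomials.}
For $i\in[L]$, form the multiset consisting of the roots of $p_i$, the squares of the roots of $p_{i-1}$, and $0$. With respect to $\rho_i$, it has $l$ large and $s$ small elements and no others, where $l+s\le2k$. Define
\[
O_i(x)=\prod_{r\text{ large}}\Bigl(1-\frac xr\Bigr),\qquad E_i(x)=1-\prod_{r\text{ small}}\Bigl(1-\frac{O_i(x)}{O_i(r)}\Bigr).
\]
Then $E_i$ vanishes at the large elements and $1-E_i$ vanishes at the small ones, in both cases with multiplicity. In particular, $E_i(0)=1$. We have $|O_i|_{\rho_i}\le2^l$, and $|O_i(r)|\ge2^{-l}$ for small $r$. Therefore
\[
\deg E_i\le ls\le k^2,\qquad|E_i|_1\le|E_i|_{\rho_i}\le1+(1+4^l)^s\le1+2^{2k^2+2k}\le4^T.
\]

\emph{Step 3: the number $\mu_i(E_i)$ hardly changes.}
Since $a^2$ is large, $\mu_1(E_1)=E_1(a^2)=0$. For $1\le i<L$, let $F=E_{i+1}(x^2)-E_i(x)$. Then $\deg F\le T$ and
\[
\mu_{i+1}(E_{i+1})-\mu_i(E_i)=\mu_i(F).
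\]
Let $r$ be a root of $p_i$ of multiplicity $e$. Modulo $(x-r)^e$, both terms of $F$ equal $0$ if $r$ is large, and both equal $1$ if $r$ is small. So $F=p_iq$ for a polynomial $q$. Mahler's inequality $|p|_1|q|_1\le2^{\deg(pq)}|pq|_1$~\cite{Mahler} gives $|q|_1\le2\cdot8^T$. By~\eqref{eq:rec}, $|\mu_i(F)|\le1/(2L)$. Summing over $i$, we get $|\mu_L(E_L)|\le1/2$.

Finally, $E_L-1$ has no constant term, and each $\mu_L(x^j)$ is an entry of $Z$. Hence
\[
\tfrac12\le|\mu_L(E_L-1)|\le|Z|\cdot|E_L-1|_1\le|Z|\cdot4^T/\rho_L.
\]
The lemma follows from $\rho_L\ge2^{2^L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bits}]
Take $(\cL,b)$ from Lemma~\ref{lem:hankel} with $L=2k$. Let $\gamma=1/(4k)$, and take a test list from Lemma~\ref{lem:random}, repeated if necessary so that $M\ge k$. Construct either data set of Section~\ref{sec:construction} with
\[
\varepsilon=\frac{\varepsilon_0}{2k^2\Gamma_1},\qquad h=m^c,\qquad S=(2n+1)^h,\qquad R=nS(h+m^2)/\gamma.
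\]
Each point has $\poly(k)$ bits. Lemma~\ref{lem:yes} with $K=2$ gives the perfect networks.

Consider a network as in the second item of the theorem. It has $P\le\poly(k)$ weights. Each coordinate of the weight vector of a frozen signal is a signed sum of at most $2^P$ products of distinct weights. It therefore has absolute value at most $2^P2^{2^kP}$. It is also an integer multiple of $1/D$, where $D\le2^{2^kP}$ is the product of the denominators of all weights. Since the $b(Z_j)$ are integers, $b(w)\ne0$ implies $|b(w)|\ge1/D$. Thus $\Gamma_1B\le2^{2^k\poly(k)}$.

By Lemma~\ref{lem:hankel}, alternative~(2) of Lemma~\ref{lem:no} would give $\Gamma_1B\ge2^{4^k}/(2\cdot4^T)$. This is false for large $k$, so alternative~(1) holds. By Theorem~\ref{thm:vc}, there is a sample of $\poly(k)$ points on which all these networks have accuracy at most $\frac12+2\gamma$ in the binary case, and at most $4\gamma$ in the multiclass case. The perfect networks remain perfect on the sample.
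\end{proof}

\section{Conclusion}\label{sec:conclusion}

The \ER-completeness of training does not come from insisting on an exact optimum. It holds for fully connected networks and the usual measures of success, and it persists all the way down to the performance of a constant predictor. For smooth activations, three nodes already give \ER-hardness.

Several cases remain open. We do not know whether the same gaps can be obtained in fixed input dimension, or for Boolean inputs. For ReLU networks with a single hidden layer and several outputs, we settle classification but not approximation of the squared error.

The most interesting case is a much wider first layer. Our reduction stops at $2K-2$ neurons for an algebraic reason. If the forms $q_1,\dots,q_r$ in Lemma~\ref{lem:rankgap} have a common \emph{complex} zero $z$ with $q_0(z)\ne0$, then, after scaling, the real part of $zz^T$ lies in $\cL$, has $b=1$, and has rank at most two. By Lemma~\ref{lem:yes}, $2K-1$ neurons in the first layer then fit the data. Theorem~\ref{thm:bits} shows that wider networks may still need exponentially many bits, but it does not determine the complexity.

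\begin{question}
Does Theorem~\ref{thm:main} remain true when $2K-2$ is replaced by an arbitrary constant multiple of $K$?
\end{question}

\end{document}
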